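\documentclass[leqno]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, times, bm, enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\op}{\operatorname}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\KM}{\mathbf{K}^{\mathrm{M}}}
\newcommand{\KQ}{\mathbf{K}^{\mathrm{Q}}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\BG}{\mathrm{BG}_2}
\newcommand{\BSL}{\mathrm{BSL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Zorn}{\op{Zorn}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\N}{\op{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
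\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Cubes, Chern classes and \\ generically split octonion algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asok, Hoyois and Wendt that classifies generically split octonion algebras on smooth affine schemes of dimension at most $3$ by a second Chern class and a mod $3$ invariant. The information needed about the classifying space of $\G$ comes from two calculations with Zorn's vector matrices and the divisibility of Chern classes on spheres. The argument is the same in every characteristic. It uses no spin groups, realization functors or homotopy groups of Lie groups.
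\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}
This paper gives a simpler proof of the classification of generically split octonion algebras in low dimensions, due to A. Asok, M. Hoyois and M. Wendt \cite[Theorem 1]{AHW}.

Octonion algebras over a scheme $X$ correspond to torsors under $\G$, the automorphism group scheme of the split algebra \cite[Theorem 4.10]{LPR}. When $X$ is regular, the generically split algebras correspond to the Nisnevich locally trivial torsors \cite{Nisnevich}. When $X$ is smooth and affine over a field, the set $\HH^1_{\Nis}(X;\G)$ of these torsors is the set of $\aone$-homotopy classes of maps from $X$ to a classifying space $\BG$ \cite{AHWII,AHWIII}.

\subsubsection*{Classification in low dimensions}
The first non-trivial $\aone$-homotopy sheaf of $\BG$ is $\bpi_2(\BG) \cong \KM_2$. It gives rise to a second Chern class $c_2$ with values in $\HH^2(X;\KM_2) = \CH^2(X)$. The next stage of the Postnikov tower is attached by a $k$-invariant $k_3$, whose looping appears in the statement.

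\begin{thmintro}[See Theorem~\ref{thm:classification}]
\label{thm:main}
Let $X$ be a smooth affine scheme over a field $k$.
\begin{enumerate}[noitemsep,topsep=1pt]
\item For $\dim X \leq 2$, the class $c_2$ defines a bijection $\HH^1_{\Nis}(X;\G) \to \CH^2(X)$.
\item For $\dim X \leq 3$, it fits into an exact sequence
\[
\op{coker}\left(\Omega k_3: \HH^1(X;\KM_2) \to \HH^3(X;\KM_4/3)\right) \to \HH^1_{\Nis}(X;\G) \xrightarrow{c_2} \CH^2(X) \to 0,
\]
and it is a bijection when $k$ is algebraically closed.
\end{enumerate}
\end{thmintro}

\begin{remintro}
All comparisons with \cite{AHW} refer to its version of April 2017. There $k$ is infinite and, in the second point, of characteristic different from $2$. Finite fields are covered thanks to \cite{AHWIII,HK}. Our argument has no use for the hypothesis on the characteristic.
\end{remintro}

\subsubsection*{The mod $3$ invariant}
Obstruction theory reduces Theorem~\ref{thm:main} to an isomorphism $\HH^3(X;\KM_4/3) \cong \HH^3(X;\bpi_3(\BG))$, and this is where the difficulty lies. In \cite{AHW} the isomorphism is obtained by embedding $\G$ in $\op{Spin}_7$, identifying the resulting homogeneous spaces, and computing $\bpi_3(\op{BSpin}_7)$ with the help of Suslin matrices. The answer is compared with the Asok--Fasel computation of $\bpi_3(\BSL_3)$ \cite{AFSpheres}. Two of the maps involved are then determined from the homotopy of compact Lie groups, by complex realization in characteristic $0$ and by \'etale realization otherwise.

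We keep two of the fiber sequences used there,
\[
\Q_6 \longrightarrow \BSL_3 \longrightarrow \BG \qquad\text{and}\qquad \A^4 \setminus 0 \longrightarrow \BSL_3 \longrightarrow \BSL_4,
\]
as well as the final obstruction argument. The quadric $\Q_6$ parameterizes the non-trivial idempotents $e$ of the split octonion algebra $O$, and the first map classifies the bundle $E$ with fibers $eO/\langle e \rangle$. We prove two elementary facts about this bundle.
\begin{enumerate}[label=(\alph*),noitemsep,topsep=1pt]
\item The class $c_3(E)$ is twice a generator of $\CH^3(\Q_6)$.
\item The stably free module of any unimodular row $(a^3,x_1,x_2,x_3)$ is a pullback of $E$.
\end{enumerate}
By (b), the map $\A^4 \setminus 0 \to \BG$ induces a morphism $\KM_4/3 \to \bpi_3(\BG)$. After two contractions, this morphism is surjective by (a), and it is injective because $c_4$ is divisible by $3!$ on a sphere. We never need to determine $\bpi_3(\BSL_3)$.

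\begin{remintro}
Fact (a) is an algebraic form of $\chi(S^6) = 2$. Fact (b) is suggested by the link between conjugation and cubing of unit octonions, which goes back to Toda, Saito and Yokota \cite{TSY}; see \cite{Rigas} for an elementary approach to $\pi_6(G_2) = \Z/3$ through triality, and \cite{AG} for the related theory of isotopes over rings. It implies that the Zorn algebra of the row $(a^3,x_1,x_2,x_3)$ is split. In \cite[\S 4.3]{AHW} that statement is a consequence of the homotopy computation, and our simplification comes mainly from proving it first, by an explicit formula. The use of Chern class divisibility to study non-stable homotopy is due to Bott \cite{Bott}, with algebraic versions in \cite{Suslin,AFSpheres,AFEuler}. We prove the part we need in Lemma~\ref{lem:chern}.
\end{remintro}

\subsubsection*{Overview of sections}
Section~\ref{sec:algebra} proves (a) and (b) and involves no homotopy theory. Section~\ref{sec:homotopy} lists the general results we use and applies (a) and (b) to $\bpi_3(\BG)$. Section~\ref{sec:classification} deduces Theorem~\ref{thm:main}. No result of \cite{AHW} or \cite{AFSpheres} enters the proofs.

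\subsubsection*{Preliminaries/Notation}
Base rings are commutative and unital. For $x,y \in \A^3$, the quadrics $\Q_6$ and $\Q_7$ are defined over $\Z$ by $x \cdot y = z(1-z)$ and $ab + x \cdot y = 1$ respectively. The projection $(a,x): \Q_7 \to \A^4 \setminus 0$ is a Zariski locally trivial $\A^3$-bundle, hence an $\aone$-weak equivalence.

Sheaves and cohomology are taken in the Nisnevich topology, and $\mathrm{BG}$ stands for the classifying space $\mathrm{B}_{\Nis}\mathrm{G}$ of Nisnevich locally trivial torsors. We write $[-,-]$ for maps in the $\aone$-homotopy category of \cite{MV}, $[-,-]_{\bullet}$ for pointed maps, and $\bpi_n$ for $\aone$-homotopy sheaves. Connectivity always means $\aone$-connectivity. We suppress base points when the target is simply connected.

\section{Octonion algebras, idempotents and unimodular rows}
\label{sec:algebra}
We first recall that an octonion algebra with a chosen idempotent amounts to an oriented module of rank $3$. This produces the bundle $E$ on $\Q_6$, whose two properties are established in Propositions~\ref{prop:c3} and \ref{prop:cube}.

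\subsection{Zorn algebras and idempotents}
An \emph{octonion algebra} over $R$ is a unital $R$-algebra, projective of rank $8$, with a non-singular multiplicative quadratic form $\N$. Its trace is $\Tr(u) = \N(u+1) - \N(u) - 1$. Such an algebra is alternative, and we use its standard identities and Peirce decomposition \cite{GPR}. Since $u^2 = \Tr(u)u - \N(u)$, an element of trace $1$ and norm $0$ is idempotent; we call it an \emph{elementary idempotent}.

An \emph{oriented module} will mean a projective module $P$ of rank $3$ with an isomorphism $\omega: \Lambda^3 P \to R$. Write $x \cdot y$ for the pairing of $P$ with $P^*$. The orientation defines a cross product $P \times P \to P^*$ by $x'' \cdot (x \times x') = \omega(x,x',x'')$, and the dual orientation defines one $P^* \times P^* \to P$.

\begin{defn}
The octonion algebra $\Zorn(P)$ consists of matrices with entries $a,b \in R$, $x \in P$ and $y \in P^*$, multiplied by the rule
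\[
\begin{pmatrix} a & x \\ y & b \end{pmatrix}
\begin{pmatrix} a' & x' \\ y' & b' \end{pmatrix}
=
\begin{pmatrix} aa' + x \cdot y' & ax' + b'x - y \times y' \\ a'y + by' + x \times x' & bb' + x' \cdot y \end{pmatrix}.
\]
Its norm is $ab - x \cdot y$ and its trace is $a+b$. We put $e_1 = \op{diag}(1,0)$. The \emph{split} octonion algebra is $O = \Zorn(R^3)$.
\end{defn}

The next result is classical; see \cite[Theorem 3.5]{Petersson} or \cite[22.15]{GPR}. We recall the argument.

\begin{prop}
\label{prop:peirce}
The functor $P \mapsto (\Zorn(P),e_1)$ is an equivalence from the groupoid of oriented modules to the groupoid of pairs $(C,e)$, where $C$ is an octonion algebra and $e \in C$ is an elementary idempotent. It commutes with base change, and the module corresponding to $(C,e)$ is $eC/Re$.
\end{prop}

\begin{proof}
Put $e' = 1-e$. As $eue = \Tr(eu)e$, and likewise for $e'$, the Peirce decomposition reads $C = Re \oplus P \oplus P' \oplus Re'$ with $P = eCe'$ and $P' = e'Ce$. Here $PP' \subset Re$, $P'P \subset Re'$, $PP \subset P'$ and $P'P' \subset P$. Norm and trace vanish on $P$ and on $P'$, and both modules are orthogonal to $e$ and $e'$. Since $\N$ is non-singular, the pairing $x \cdot y := \Tr(xy) = -\N(x+y)$ identifies $P'$ with $P^*$. Thus $P \cong eC/Re$ has rank $3$, and $xy = (x \cdot y)e$, $yx = (x \cdot y)e'$.

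The form $\omega(x,x',x'') = \Tr((xx')x'')$ on $P$ is cyclically symmetric and vanishes for $x = x'$, so it is alternating. The same holds on $P'$. In local dual bases $(x_i)$, $(y_i)$, the products on $P$ and $P'$ are therefore $\lambda$ and $\lambda'$ times the standard cross products, for some scalars $\lambda,\lambda'$. Taking norms in $(x_1+y_1)(x_2+y_2) = \lambda' x_3 + \lambda y_3$ gives $\lambda\lambda' = -1$. Hence $\omega$ is an orientation and $(C,e) = (\Zorn(P),e_1)$. This construction is functorial and is inverse to the given functor.
\end{proof}

\subsection{A rank \texorpdfstring{$3$}{3} bundle on \texorpdfstring{$\Q_6$}{Q6}}
The scheme of elementary idempotents of $O$ is $\Q_6$, via
\[
e = \begin{pmatrix} z & x \\ y & 1-z \end{pmatrix}.
\]
By Proposition~\ref{prop:peirce}, the modules $E_e = eO/Re$ form an oriented bundle $E$ on $\Q_6$, and $\Zorn(E_e) \cong O$.

\begin{prop}
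\label{prop:c3}
Over any field, $\CH^3(\Q_6)$ is cyclic and $c_3(E)$ is twice a generator.
\end{prop}

\begin{proof}
Choose one function from each of the pairs $(x_1,y_1)$, $(x_2,y_2)$, $(x_3,y_3)$ and $(z,1-z)$. The four chosen functions cut out a copy of $\A^3$ in $\Q_6$, which we call a plane. Any three of them cut out, as a complete intersection, the reduced union of two planes that differ in the remaining choice. So changing one choice changes the sign of the class of a plane in $\CH^3(\Q_6)$. The complement of the two planes forming $\{x = 0\}$ is an $\A^3$-bundle over $\A^3 \setminus 0$ and has trivial $\CH^3$. By localization, any plane generates $\CH^3(\Q_6)$.

Now consider the section of $E$ given by
\[
e \longmapsto ee_1 = \begin{pmatrix} z & 0 \\ y & 0 \end{pmatrix}.
\]
It vanishes where $ee_1$ is a multiple of $e$. Taking traces shows that the multiple must be $z$, so the zero scheme is given by $z(1-z) = 0$, $zx = 0$ and $(1-z)y = 0$. This is the disjoint union of the planes $\{y = 0,\ z = 0\}$ and $\{x = 0,\ z = 1\}$. It has codimension $3$ and so represents $c_3(E)$. The two planes differ in all four choices, so their classes are equal.
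\end{proof}

For a unimodular vector $v \in R^4$, we orient $R^4/Rv$ by $\det(v,-,-,-)$.

\begin{prop}
\label{prop:cube}
Suppose $a,b \in R$ and $x,y \in R^3$ satisfy $ab + x \cdot y = 1$, and consider the elementary idempotent
\[
e = \begin{pmatrix} ab & bx \\ ay & x \cdot y \end{pmatrix} \in O.
\]
Then $R^4/R(a^3,x) \cong E_e$ as oriented modules. In particular, $\Zorn(R^4/R(a^3,x))$ is split.
\end{prop}

\begin{proof}
It suffices to treat the universal case $R = \Z[\Q_7]$. Define $\theta: R \oplus R^3 \to eO$ by
\[
\theta(t,u) = e \begin{pmatrix} bt & au \\ ty + x \times u & 0 \end{pmatrix}
= \begin{pmatrix} bt & a(u - (u \cdot y)x) \\ ty + x \times u & a^2 (u \cdot y) \end{pmatrix}.
\]
The second equality uses $ab + x \cdot y = 1$ and $y \times (x \times u) = (u \cdot y)x - (x \cdot y)u$. Substituting, we find
\[
\theta(a^3,x) = a^2 e.
\]
So $\theta$ induces a map $R^4/R(a^3,x) \to E_e$ between projective modules of rank $3$. It is an isomorphism provided it is surjective over each residue field $F$ of $R$.

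Suppose $a \neq 0$ in $F$. If $\theta(t,u) = 0$, the right column gives $u \cdot y = 0$ and then $u = 0$. The left column then gives $t = 0$, because $(b,y) \neq 0$. Thus $\theta$ is injective, and so it maps onto the $4$-dimensional space $eO$.

Suppose $a = 0$ in $F$. Then $x \cdot y = 1$, so $ty + x \times u$ takes every value in $F^3$, and $\theta$ has rank at least $3$. The lower right entry is $0$ on the image of $\theta$ and is $1$ on $e$. The image therefore maps injectively to $eO/Fe$, and hence onto it.

Finally, $\Q_7$ has the same units as $\A^4_{\Z} \setminus 0$, namely $\pm 1$. The two orientations thus agree up to sign. Since the rank is odd, one of $\theta$ and $-\theta$ preserves them.
\end{proof}

\section{Low degree \texorpdfstring{$\aone$}{A1}-homotopy sheaves of \texorpdfstring{$\BG$}{BG2}}
\label{sec:homotopy}
The aim of this section is Theorem~\ref{thm:pi3}, which identifies the double contraction of $\bpi_3(\BG)$. The field $k$ is perfect throughout the section.

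\subsection{Recollections and fiber sequences}
We use the following general results, which hold in every characteristic. Over finite fields they rely on the presentation lemma of \cite{HK}.

\subsubsection*{Strictly $\aone$-invariant sheaves}
The sheaves $\bpi_n$ are strictly $\aone$-invariant for $n \geq 2$. A sequence of strictly $\aone$-invariant sheaves is exact if and only if it is exact on sections over all finitely generated fields $F/k$. Contraction, defined by $\M_{-1}(U) = \ker(1^*: \M(\gm \times U) \to \M(U))$, is an exact functor on such sheaves. For smooth $X$, the groups $\HH^i(X;\M)$ are computed by a Gersten complex, natural in $\M$, whose term of degree $i$ is isomorphic to $\bigoplus_{x \in X^{(i)}} \M_{-i}(k(x))$. See \cite[Chapters 2, 5, 6 and Lemma 7.33]{Morel}.

\subsubsection*{Milnor--Witt K-theory}
Milnor--Witt K-theory is generated by symbols $[u]$ of degree $1$ and an element $\eta$ of degree $-1$. The central element $h = 2 + \eta[-1]$ satisfies
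\begin{equation}
\label{eq:h}
\eta h = 0, \qquad [u^2] = h[u], \qquad [u^3] = (1+h)[u];
\end{equation}
see \cite[Chapter 3]{Morel}. Let $r_n: \KMW_n \to \KM_n$ and $\mu_n: \KMW_n \to \KQ_n$ be the natural maps to the Milnor and Quillen K-theory sheaves. The map $r_n$ is the quotient by $\eta$. For $n \leq 2$ the same is true of $\mu_n$, by Matsumoto's theorem.

In all three theories, multiplication by the symbol of the coordinate of $\gm$ gives an isomorphism $\mathbf{K}_{n-1} \cong (\mathbf{K}_n)_{-1}$. Thus $r_n$ and $\mu_n$ contract to $r_{n-1}$ and $\mu_{n-1}$. Squaring on $\gm$ induces an endomorphism of $\M_{-1}$ that is natural in $\M$. We denote it by $h$, since by \eqref{eq:h} it is multiplication by $h$ when $\M = \KMW_n$.

\subsubsection*{Motivic spheres}
For $n \geq 2$ and $j \geq 1$, the sphere $S^n \wedge \gm^{\wedge j}$ is $(n-1)$-connected with $\bpi_n = \KMW_j$. The symbol $[u_1]\cdots[u_j]$ is the class of $S^n \wedge (u_1,\ldots,u_j)$. For a connected pointed space $\mathscr{Y}$, applying $\bpi_n$ and then evaluating on the universal symbol gives group isomorphisms
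\begin{equation}
\label{eq:spheres}
[S^n \wedge \gm^{\wedge j},\mathscr{Y}]_{\bullet} \cong \Hom(\KMW_j,\bpi_n(\mathscr{Y})) \cong \bpi_n(\mathscr{Y})_{-j}(k);
\end{equation}
see \cite[Theorems 3.37, 6.13, 6.38 and 6.40]{Morel}. In particular, $\Hom(\KMW_n,\KM_n)$ and $\Hom(\KMW_n,\KQ_n)$ are infinite cyclic, generated by $r_n$ and $\mu_n$. We have $(\pone)^{\wedge n} \simeq S^n \wedge \gm^{\wedge n}$ and $\A^n \setminus 0 \simeq S^{n-1} \wedge \gm^{\wedge n}$ \cite[\S 3.2]{MV}, and $\Q_6 \simeq (\pone)^{\wedge 3}$ \cite[Theorem 2]{ADF}.

\subsubsection*{Classifying spaces}
If $\mathrm{G}$ is a split reductive group, then $\HH^1_{\Nis}(X;\mathrm{G}) = [X,\mathrm{BG}]$ for smooth affine $X$ over any field \cite[Theorems 2.4 and 2.5]{AHWIII}. Consequently, a simplicial fiber sequence with base $\mathrm{BG}$ is an $\aone$-fiber sequence \cite[Theorem 2.2.5]{AHWII}. The standard examples are $\A^m \setminus 0 \to \BSL_{m-1} \to \BSL_m$, where the first map classifies $v \mapsto R^m/Rv$. The spaces $\BSL_m$ are simply connected, and $\Z \times \BGL$ represents algebraic K-theory \cite[\S 4 Theorem 3.13]{MV}. By the connectivity of $\A^m \setminus 0$, stabilization gives $\bpi_n(\BSL_m) \cong \bpi_n(\BGL) = \KQ_n$ for $2 \leq n < m$.

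\medskip
Let $\varepsilon: \Q_6 \to \BSL_3$ classify $E$, and let $p: \A^4 \setminus 0 \to \BSL_3$ classify $v \mapsto R^4/Rv$. We use the same letters for the induced maps on $\bpi_3$ and for their contractions.

\begin{prop}
\label{prop:sequences}
The space $\BG$ is simply connected, and $\bpi_2(\BG) \cong \bpi_2(\BSL_3) \cong \KM_2$. There are exact sequences
\begin{gather}
\KMW_3 \xrightarrow{\ \varepsilon\ } \bpi_3(\BSL_3) \xrightarrow{\Zorn} \bpi_3(\BG) \longrightarrow 0, \label{eq:first} \\
\bpi_4(\BSL_4) \xrightarrow{\ \partial\ } \KMW_4 \xrightarrow{\ p\ } \bpi_3(\BSL_3) \xrightarrow{\ s\ } \KQ_3 \longrightarrow 0, \label{eq:second}
\end{gather}
where $s$ is stabilization.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:peirce}, the map $\Zorn: \BSL_3 \to \BG$ is given on affine schemes by $(C,e) \mapsto C$. Its homotopy fiber over $O$ is the set of elementary idempotents of $O$. Hence $\Q_6 \xrightarrow{\varepsilon} \BSL_3 \to \BG$ is a simplicial fiber sequence, and therefore an $\aone$-fiber sequence. Since $\Q_6$ is $2$-connected with $\bpi_3 = \KMW_3$, this gives the first assertions and \eqref{eq:first}. The sequence \eqref{eq:second} comes from $\A^4 \setminus 0 \to \BSL_3 \to \BSL_4$.
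\end{proof}

\subsection{Chern classes on homotopy sheaves}
By Bloch's formula $\CH^n = \HH^n(-;\KM_n)$, the $n$-th Chern class is a map from $\BGL$ to the Eilenberg--Mac Lane space $\op{K}(\KM_n,n)$. On $\bpi_n$ it induces a morphism $c_n: \KQ_n \to \KM_n$.

\begin{lem}
\label{lem:chern}
These morphisms have the following properties.
\begin{enumerate}[noitemsep,topsep=1pt]
\item For $n \geq 2$, we have $c_n \mu_n = \pm (n-1)!\, r_n$.
\item Up to sign, $r_4 \partial$ is the composite $\bpi_4(\BSL_4) \to \KQ_4 \xrightarrow{c_4} \KM_4$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf Point 1.} By \eqref{eq:spheres}, $\mu_n$ and $r_n$ are induced by generators of the reduced $K_0$ and of $\CH^n$ of $(\pone)^{\wedge n}$. These groups inject into those of $(\pone)^n$. By the projective bundle formula, the generators become $\beta = \prod_i ([L_i]-1)$ and $\gamma = \prod_i c_1(L_i)$ up to sign, where $L_i$ is $\mathcal{O}(1)$ on the $i$-th factor. The Chern character of $\beta$ is $\gamma$, and $\CH^*((\pone)^n)$ is torsion-free. Newton's identities give $c_n(\beta) = (-1)^{n-1}(n-1)!\,\gamma$.

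\smallskip
\noindent {\bf Point 2.} Represent $\BSL_4$ by the usual increasing union of smooth schemes \cite[\S 4.2]{MV}, with universal bundle $V$. The map $\BSL_3 \to \BSL_4$ is then equivalent to the inclusion $V \setminus 0 \subset V$, and $\partial$ becomes the natural map
\[
\bpi_4(V) \longrightarrow \bpi_4(V,V \setminus 0) \cong \bpi_4(\A^4,\A^4 \setminus 0) \cong \KMW_4.
\]
The Thom class of $V$, that is, the cycle class with supports of the zero section, is a map $V/(V \setminus 0) \to \op{K}(\KM_4,4)$. On the fiber $\A^4/(\A^4 \setminus 0) \simeq (\pone)^{\wedge 4}$ it is a generator, so it induces $\pm r_4$ on $\bpi_4(V,V \setminus 0)$. Its restriction to $V$ is the Chern class $c_4(V)$, which proves the claim.
\end{proof}

\subsection{The third \texorpdfstring{$\aone$}{A1}-homotopy sheaf}

\begin{thm}
\label{thm:pi3}
The composite $\Zorn \circ\, p: \KMW_4 \to \bpi_3(\BG)$ factors through a morphism
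\[
\varphi: \KM_4/3 \longrightarrow \bpi_3(\BG),
\]
and $\varphi_{-2}$ is an isomorphism.
\end{thm}

\begin{proof}
{\bf Step 1.} We construct $\varphi$. Let $\kappa$ be the self-map $(a,x) \mapsto (a^3,x)$ of $\A^4 \setminus 0$. It preserves the open cover $\{a \neq 0\} \cup \{x \neq 0\}$, which exhibits $\A^4 \setminus 0$ as $S^1 \wedge \gm \wedge (\A^3 \setminus 0)$. In this description $\kappa$ cubes the factor $\gm$. By \eqref{eq:h}, it acts on $\bpi_3 = \KMW_4$ as multiplication by $1+h$.

By Proposition~\ref{prop:cube}, the composite
\[
\Q_7 \xrightarrow{\ \sim\ } \A^4 \setminus 0 \xrightarrow{\ \kappa\ } \A^4 \setminus 0 \xrightarrow{\ p\ } \BSL_3 \longrightarrow \BG
\]
classifies a split algebra, so it is null. Hence $\Zorn \circ\, p$ vanishes on $(1+h)\KMW_4$. Since $\eta = (1+h)\eta$ and $1+h \equiv 3$ modulo $\eta$, we have $\KMW_4/(1+h) = \KM_4/3$.

\smallskip
\noindent {\bf Step 2.} We show that $s\varepsilon = \pm\mu_3$. Write $s\varepsilon = m\mu_3$ with $m \in \Z$. Lemma~\ref{lem:chern}(1) gives $c_3 s \varepsilon = \pm 2m\, r_3$. On the other hand, $c_3 s \varepsilon$ is induced by the map $c_3(E): \Q_6 \to \op{K}(\KM_3,3)$. It equals $\pm 2 r_3$ by Proposition~\ref{prop:c3} and \eqref{eq:spheres}. Thus $m = \pm 1$.

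\smallskip
\noindent {\bf Step 3.} We show that $\varphi_{-2}$ is surjective. Fix a finitely generated field $F/k$ and put $\Pi = \bpi_3(\BSL_3)_{-2}(F)$. Contracting twice and evaluating at $F$ gives maps
\[
\varepsilon: \KMW_1(F) \to \Pi, \qquad p: \KMW_2(F) \to \Pi, \qquad s: \Pi \to \KQ_1(F).
\]
By \eqref{eq:first}, $\varphi_{-2}(F)$ is the map $\KM_2(F)/3 \to \Pi/\op{im}(\varepsilon)$ induced by $p$. By \eqref{eq:second}, $\ker(s) = \op{im}(p)$. Since $s\varepsilon = \pm\mu_1$ is surjective, $\Pi = \op{im}(\varepsilon) + \op{im}(p)$, as required.

\smallskip
\noindent {\bf Step 4.} We show that $\varphi_{-2}$ is injective. As $\mu_2$ is surjective, Lemma~\ref{lem:chern}(1) shows that $(c_4)_{-2}: \KQ_2(F) \to \KM_2(F)$ has image $6\KM_2(F)$. Lemma~\ref{lem:chern}(2) and \eqref{eq:second} then give
\begin{equation}
\label{eq:six}
r_2(\ker p) \subset 6\KM_2(F).
\end{equation}
Suppose $p(\xi) = \varepsilon(\zeta)$. Applying $s$ gives $\mu_1(\zeta) = 0$. So $\zeta$ is a multiple of $\eta$, and $h\zeta = 0$. By naturality of $h$,
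\[
p(h\xi) = h\,p(\xi) = h\,\varepsilon(\zeta) = \varepsilon(h\zeta) = 0.
\]
Now \eqref{eq:six} shows that $2r_2(\xi) = r_2(h\xi)$ lies in $6\KM_2(F)$. Since $2$ is invertible modulo $3$, the class of $\xi$ in $\KM_2(F)/3$ is zero.
\end{proof}

\begin{rem}
By Step 2 and Proposition~\ref{prop:sequences}, $\op{coker}(\varphi) \cong \op{coker}(\mu_3)$. This is the indecomposable $K_3$ sheaf that occurs in \cite[\S 3.4]{AHW}.
\end{rem}

\section{The classification theorem}
\label{sec:classification}
It remains to insert Theorem~\ref{thm:pi3} into the Postnikov tower of $\BG$, which we do as in \cite[\S 4.1]{AHW}.

\subsection{Obstruction theory in dimension at most \texorpdfstring{$3$}{3}}
Let $k$ now be any field, with prime field $k_0$. All our spaces and maps are defined over the perfect field $k_0$. A smooth affine $k$-scheme is a cofiltered limit of smooth affine $k_0$-schemes, and $\aone$-homotopy sheaves and Nisnevich cohomology are compatible with such limits \cite[Appendix A]{Hoyois}. We may therefore pull back both $\varphi$ and the Postnikov tower of $\BG$ from $k_0$.

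\begin{lem}
\label{lem:h3}
For every smooth affine $k$-scheme $X$, the morphism $\varphi$ induces an isomorphism
\[
\HH^3(X;\KM_4/3) \cong \HH^3(X;\bpi_3(\BG)).
\]
\end{lem}

\begin{proof}
Passing to the limit, we may assume $k = k_0$. By Theorem~\ref{thm:pi3}, $\varphi$ induces an isomorphism of Gersten complexes in degrees $\geq 2$, and hence on cohomology in degrees $\geq 3$.
\end{proof}

Since $\BG$ is simply connected, it is the homotopy limit of a tower of principal fibrations
\[
\tau_{\leq i}\BG \longrightarrow \tau_{\leq i-1}\BG \xrightarrow{\ k_i\ } \op{K}(\bpi_i(\BG),i+1);
\]
see \cite[Appendix B]{Morel}. By Proposition~\ref{prop:sequences}, the tower starts with $\tau_{\leq 2}\BG = \op{K}(\KM_2,2)$. The class $c_2$ is, by definition, the projection to this stage. Using Lemma~\ref{lem:h3}, we regard $\Omega k_3$ as a homomorphism $\HH^1(X;\KM_2) \to \HH^3(X;\KM_4/3)$.

\begin{thm}
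\label{thm:classification}
Let $X$ be a smooth affine scheme of dimension $\leq 3$ over a field $k$. The sequence
\[
\HH^1(X;\KM_2) \xrightarrow{\Omega k_3} \HH^3(X;\KM_4/3) \longrightarrow \HH^1_{\Nis}(X;\G) \xrightarrow{\ c_2\ } \CH^2(X) \longrightarrow 0
\]
is exact. More precisely, $c_2$ is surjective, its fibers are the orbits of an action of $\HH^3(X;\KM_4/3)$, and the stabilizer of the split algebra is the image of $\Omega k_3$.

The map $c_2$ is bijective if $\dim X \leq 2$. It is also bijective if $k(x)^{\times}$ is $3$-divisible for every closed point $x$ of $X$, and in particular if $k$ is algebraically closed.
\end{thm}

\begin{proof}
The Nisnevich cohomological dimension of $X$ is at most $3$. For $i \geq 4$, the groups $\HH^{i+1}(X;\bpi_i(\BG))$ and $\HH^i(X;\bpi_i(\BG))$, which govern existence and uniqueness of lifts in the tower, therefore vanish. Together with affine representability, this gives
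\[
\HH^1_{\Nis}(X;\G) = [X,\BG] = [X,\tau_{\leq 3}\BG].
\]
Mapping $X$ into the principal fibration with $i = 3$ gives a sequence
\[
\HH^1(X;\KM_2) \to \HH^3(X;\bpi_3(\BG)) \to [X,\tau_{\leq 3}\BG] \to \CH^2(X) \to \HH^4(X;\bpi_3(\BG)),
\]
which is exact in the sense of group actions described above. The last term is zero, and Lemma~\ref{lem:h3} identifies the second. This proves the first assertion.

By the Gersten complex, $\HH^3(X;\KM_4/3)$ is a quotient of $\bigoplus_{x \in X^{(3)}} k(x)^{\times}/k(x)^{\times 3}$. If $\dim X \leq 2$, this sum is empty. If $\dim X = 3$, it runs over closed points, and it vanishes under the divisibility hypothesis. In either case each fiber of $c_2$ has one element.
\end{proof}

\end{document}
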